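\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\U{\mathbb{U}}
\def\T{\mathcal{T}}
\def\NEXP{\mathsf{NEXP}}
\def\NP{\mathsf{NP}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title[Welsh's Problem on Irreducible Matroids]{Welsh's Problem on Irreducible Matroids is Intractable over $\Q$ and Tractable over $\F_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid is irreducible if it is not the union of two other matroids. In 1971 Welsh asked for a characterization of these matroids. Tran showed that any description of the minimal generators of gross substitutes valuations must contain one. We prove, with no complexity-theoretic assumption, that no efficient characterization exists. Deciding whether the column matroid of an integer matrix is reducible is $\NEXP$-complete, so neither answer has certificates that can be checked in polynomial time. Moreover, no sentence of second-order logic about ranks defines irreducibility. In contrast, we solve Welsh's problem for ternary matroids. A loopless ternary matroid is reducible if and only if it is the union of two proper contractions that share at most two elements, and this can be tested in polynomial time.
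\end{abstract}

\maketitle

\section{Introduction}
Markets with indivisible goods behave well when agents have gross substitutes valuations: equilibria exist, and ascending auctions find them \cite{KC}. This class has many axiomatic descriptions, but it has resisted attempts to build it from simple pieces. The standard operations are merging, which pools two agents into one, and endowment, which hands an agent some items in advance. Hatfield and Milgrom \cite{HM} took unit demands as the pieces. Ostrovsky and Paes Leme \cite{OPL} showed that these do not suffice, and conjectured that weighted matroid ranks do. Tran \cite{Tran} disproved the conjecture when no auxiliary items are allowed, and Husi\'c, Loho, Smith and V\'egh \cite{HLSV} disproved it in general. Balkanski and Paes Leme \cite{BPL} ruled out sums of matroid ranks.

What, then, are the right pieces? Tran observed that, without auxiliary items, every generating set must contain the \emph{irreducible} valuations on the full set of items, those which are not the merge of two other gross substitutes valuations. She asked for a description of them, and showed that this includes an old question of matroid theory. A matroid $M$ is \emph{reducible} if it is a union $M_1\vee M_2$ of two matroids different from $M$, and \emph{irreducible} otherwise.

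\begin{problem}[Welsh \cite{Welsh}]\label{prob:welsh}
Characterize the irreducible matroids.
\end{problem}

Lov\'asz and Recski \cite{LR} solved Problem \ref{prob:welsh} for graphic matroids, and Cunningham \cite{Cun} for binary matroids, see also \cite{Dawson}. A loopless binary matroid is irreducible if and only if it is connected and stays connected when any one element is deleted. We know of no published solution over any other field. Our main result shows that over $\Q$ the problem is as hard as its definition allows.

\begin{theorem}\label{thm:nexp}
Deciding whether the column matroid of an integer matrix is reducible is $\NEXP$-complete under deterministic polynomial-time reductions. Consequently, neither reducibility nor irreducibility of such a matroid is in $\NP$.
\end{theorem}

The second statement is unconditional. It still leaves room for a characterization that is simple to state but slow to check, say ``for every partition of the ground set there is a circuit such that\dots''. The following definition is meant to cover all statements of this kind.

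\begin{definition}\label{def:criterion}
A \emph{rank criterion} consists of an integer $k$, a polynomial $p$ and, for all $N$ and all $y_1,\dots,y_k\in\{0,1\}^{p(N)}$, a decision tree of depth at most $p(N)$ whose nodes ask for the ranks of subsets of $[N]$. A matroid on $[N]$ satisfies the criterion if
$$\exists y_1\,\forall y_2\,\exists y_3\cdots\ \text{ the tree indexed by $(y_1,\dots,y_k)$ accepts it.}$$
\end{definition}

The trees need not be computable. Every second-order sentence about ranks and independent sets, with quantifiers over elements, subsets and relations on the ground set, is a rank criterion. So are connectivity conditions, and conditions that forbid finitely many minors.

\begin{theorem}\label{thm:criterion}
No rank criterion is satisfied by exactly the irreducible matroids.
\end{theorem}

A matroid is irreducible exactly when its rank function is an irreducible valuation (cf. Lemma \ref{lem:tran}). So both theorems also answer Tran's question: the irreducible gross substitutes valuations have no characterization in either sense. On the positive side, we settle Problem \ref{prob:welsh} for the next field after $\F_2$.

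\begin{theorem}\label{thm:ternary}
A loopless ternary matroid $M$ is reducible if and only if there are disjoint nonempty sets $A$ and $B$, which together contain all but at most two elements, such that
$$M=(M/A)\vee(M/B).$$
Given a matrix over $\F_3$, this can be decided in polynomial time.
\end{theorem}

Cunningham's theorem is the same statement with one element in place of two. The four-point line $U_{2,4}$ shows that two are needed here.

The proofs of Theorems \ref{thm:nexp} and \ref{thm:criterion} share one construction. We glue three spikes along a six-dimensional tip. Their exponentially many transversals carry the variables and clauses of a satisfiability problem, and a decomposition as a union is forced to solve it. Several ingredients come from earlier work. The link between unions and sums of submodular functions is due to Pym and Perfect \cite{PP}, and Bonin and Chun \cite{BC} related such sums to graph colouring. Spikes are a familiar source of hard instances \cite{Hli}. We obtain explicit coordinates from an identity test of Gurjar, Korwar and Saxena \cite{GKS}. Characterizations of other matroid properties have been ruled out through logic by Mayhew, Newman and Whittle \cite{MNW}, and through complexity by Chan and Pak \cite{CP}. For Theorem~\ref{thm:ternary}, we deform a union into a merge of weighted matroids, and study the deformation with the foundations of Baker and Lorscheid \cite{BL1,BL2}.

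\subsection*{Organization} Section \ref{sec:background} relates merging, union and sums of polymatroids. Sections \ref{sec:nexp} to \ref{sec:ternary} prove the three theorems in turn, with two algorithmic steps deferred to the appendix. Section \ref{sec:summary} lists open questions.
\vskip12pt
\noindent\textbf{Notations.} We write $[n]=\{1,\dots,n\}$, $X+e=X\cup\{e\}$ and $X-e=X\setminus\{e\}$. The factors of a union are padded with loops so that they have a common ground set $E$. In particular, the elements of $A$ are loops of $M/A$. The rank functions of $M,M_1,M_2$ are $r,r_1,r_2$. A \emph{coline} is a flat of corank two. Other terminology follows \cite{Oxley}.

\section{Merges, unions and sums of polymatroids}\label{sec:background}
The independent sets of $M=M_1\vee M_2$ are the unions of an independent set of $M_1$ with one of $M_2$. By the matroid union theorem,
\begin{equation}\label{eqn:union}
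r(X)=\min_{Y\subseteq X}\big(r_1(Y)+r_2(Y)+|X\setminus Y|\big).
\end{equation}
A set $Z$ is \emph{cyclic} if $r(Z-e)=r(Z)$ for all $e\in Z$.

\begin{lemma}\label{lem:cyclic}
If $Z$ is cyclic in $M=M_1\vee M_2$, then $r(Z)=r_1(Z)+r_2(Z)$.
\end{lemma}
\begin{proof}
Let $Y$ attain the minimum in \eqref{eqn:union} for $X=Z$. Any $e\in Z\setminus Y$ would satisfy $r(Z-e)<r(Z)$. So $Y=Z$.
\end{proof}

A valuation is a monotone function $u:2^E\to\R$ with $u(\emptyset)=0$. The merge of two valuations is $(u_1\ast u_2)(X)=\max_{Y\subseteq X}(u_1(Y)+u_2(X\setminus Y))$. The next lemma is the unweighted case of a theorem of Tran. We include a short proof.

\begin{lemma}[\cite{Tran}]\label{lem:tran}
A matroid $M$ is irreducible if and only if $r$ is an irreducible gross substitutes valuation.
\end{lemma}
\begin{proof}
If $M=M_1\vee M_2$, then $r=r_1\ast r_2$. Conversely, let $M$ be irreducible and let $r=u_1\ast u_2$ with $u_1,u_2$ gross substitutes. Then $u_i(X)\le r(X)\le|X|$. Each $u_i$ is subadditive, and if $|X|<|Y|$ then $u_i(X)+u_i(Y)\le u_i(X+y)+u_i(Y-y)$ for some $y\in Y\setminus X$ \cite{MS}. Hence the sets $X$ with $u_i(X)=|X|$ are the independent sets of a matroid $M_i$, and $M=M_1\vee M_2$. Say $M_1=M$. Then $u_1\ge r$ by monotonicity, so $u_1=r$.
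\end{proof}

A \emph{polymatroid} on a finite set $G$ is a monotone submodular function $\rho:2^G\to\Z$ with $\rho(\emptyset)=0$. It is \emph{decomposable} if it is the sum of two nonzero polymatroids. Let $E=G\times[7]$, and let $E_S=S\times[7]$ for $S\subseteq G$. Following Helgason \cite{Hel}, let $M_\rho$ be the matroid on $E$ with rank function
\begin{equation}\label{eqn:natural}
r(Y)=\min_{S\subseteq G}\big(\rho(S)+|Y\setminus E_S|\big).
\end{equation}
A set $Y$ is independent in $M_\rho$ if and only if $|Y\cap E_S|\le\rho(S)$ for all $S$.

\begin{lemma}\label{lem:natural}
Suppose $\rho(\{g\})\le 6$ for all $g\in G$. Then $M_\rho$ is reducible if and only if $\rho$ is decomposable.
\end{lemma}
\begin{proof}
Since $\rho(S)\le\rho(S')+6|S\setminus S'|$ for all $S,S'$, we have $r(E_S-e)=r(E_S)=\rho(S)$. So $E_S$ is cyclic. If $M_\rho=M_1\vee M_2$, then by Lemma \ref{lem:cyclic} the polymatroids $\rho_i(S)=r_i(E_S)$ add up to $\rho$. If $\rho_1=0$, then $M_2=M_\rho$, and symmetrically.

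Conversely, let $\rho=\rho_1+\rho_2$ with nonzero summands, and let $M_i=M_{\rho_i}$. If $S_i$ attains the minimum in \eqref{eqn:natural} for $r_i(Y)$, then
$$r_1(Y)+r_2(Y)\ge\rho(S_1\cap S_2)+|Y\setminus E_{S_1\cap S_2}|\ge r(Y).$$
Also $r_1(E_S)+r_2(E_S)\le\rho(S)$ for all $S$. Comparing \eqref{eqn:union} with \eqref{eqn:natural} gives $M_\rho=M_1\vee M_2$. Both factors have rank less than $\rho(G)$.
\end{proof}

\section{Proof of Theorem \ref{thm:nexp}}\label{sec:nexp}

\subsection{Polymatroids from triple systems}
A \emph{triple system} $\T$ is a finite family of three-element sets of vertices. A \emph{solution} is a set of vertices that meets each triple exactly once. We always assume that $\T$ has at least three triples, two of which meet no other triple. Adding two triples on new vertices achieves this and does not affect solvability.

Let $\Delta$ be the set of \emph{faces}, that is, subsets of triples. Adjoin a top element $\top$ to $\Delta$. This gives a lattice, in which the meet $\wedge$ of two faces is their intersection. For $n\ge2$, a \emph{labelling} is a map $F:\{0,1\}^n\to\Delta$ such that
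\begin{itemize}
\item every nonempty face is a label, and
\item if $x$ and $x'$ differ in one coordinate, then $F(x)=\emptyset$ or $F(x')=\emptyset$.
\end{itemize}
Note that $\T$ may be exponentially large in $n$.

Fix a labelling. The ground set $G$ consists of a \emph{tip} $\star$ and the elements $(j,i,a)\in[3]\times[n]\times\{0,1\}$. Those with a given $j$ form the $j$-th \emph{spike}, and the two with given $j$ and $i$ form a \emph{leg}. The \emph{transversal} $x\in\{0,1\}^n$ of spike $j$ is the set $\{(j,i,x_i):i\in[n]\}$. For a subset $X$ of one spike, let $\gamma(X)$ be the minimum of $n-1$ and the number of legs that meet $X$. Let
$$\varphi(X)=\begin{cases}\emptyset&\text{if $X$ contains a leg,}\\ F(x)&\text{if $X$ is the transversal $x$,}\\ \top&\text{otherwise.}\end{cases}$$
For $S\subseteq G$, write $S_j$ for its part in spike $j$, and set
$$\Gamma(S)=\sum_{j=1}^3\gamma(S_j),\qquad \Phi(S)=\begin{cases}\emptyset&\text{if }\star\in S,\\ \varphi(S_1)\wedge\varphi(S_2)\wedge\varphi(S_3)&\text{otherwise.}\end{cases}$$
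Then $\Gamma$ is a polymatroid, while $\varphi$ and $\Phi$ reverse order.

\begin{lemma}\label{lem:polymatroid}
Let $P$ be a set of vertices and $m$ an integer such that each triple has at most $m/2$ vertices in $P$. Put $\delta(\top)=m$, and $\delta(F)=|F\cap P|$ for $F\in\Delta$. Then
$$\rho_{P,m}(S)=m\,\Gamma(S)+m-\delta(\Phi(S))$$
is a polymatroid.
\end{lemma}
\begin{proof}
The function is monotone and vanishes on $\emptyset$. For distinct $e,f\notin S$ we must show that $mD+D'\ge0$, where
\begin{align*}
D&=\Gamma(S+e)+\Gamma(S+f)-\Gamma(S)-\Gamma(S+e+f),\\
D'&=\delta\Phi(S)+\delta\Phi(S+e+f)-\delta\Phi(S+e)-\delta\Phi(S+f).
\end{align*}
We always have $D\ge0$ and $D'\ge-m$. If $X,Y\le Z$ in the lattice, then
$$\delta(X)+\delta(Y)\le\delta(Z)+\delta(X\wedge Y).$$
This is clear if $Z$ is a face or if $\top\in\{X,Y\}$. Otherwise it holds because $\delta(X),\delta(Y)\le m/2$. So $D'\ge0$ whenever $\Phi(S+e+f)=\Phi(S+e)\wedge\Phi(S+f)$.

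Suppose this identity fails. It is enough to show that $D=1$. The elements $e$ and $f$ must lie in the same spike $j$, with
$$\varphi(S_j+e+f)\ne\varphi(S_j+e)\wedge\varphi(S_j+f).$$
In particular, neither term on the right is $\emptyset$. Thus $S_j$ contains no leg and avoids the legs of $e$ and $f$. If $e$ and $f$ form a leg, then $|S_j|\le n-2$, since adjacent transversals cannot both have nonempty labels. This gives $D=1$. If they lie in different legs, then both terms on the right are $\top$. So $S_j+e+f$ is a transversal, $|S_j|=n-2$, and again $D=1$.
\end{proof}

Take $P$ to be the set of all vertices and $m=6$. With the convention $|\top|=6$, we obtain the polymatroid
\begin{equation}\label{eqn:rho}
\rho(S)=6\,\Gamma(S)+6-|\Phi(S)|.
\end{equation}
It takes the value $6$ on each singleton.

\begin{proposition}\label{prop:reduction}
The matroid $M_\rho$ is reducible if and only if $\T$ has a solution.
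\end{proposition}
\begin{proof}
We use Lemma \ref{lem:natural}. If $P$ is a solution and $P'$ is its complement, then $\rho=\rho_{P,2}+\rho_{P',4}$ is decomposable by Lemma \ref{lem:polymatroid}.

Conversely, let $\rho=\rho_1+\rho_2$ with nonzero summands. Any monotonicity or submodularity inequality that is tight for $\rho$ is also tight for $\rho_1$ and $\rho_2$. Put $m=\rho_1(\{\star\})$. If $\{e,e'\}$ is a leg, then $\rho$ equals $12$ on $\{e,e',\star\}$ and on each of its two-element subsets. Therefore
$$\rho_1(\{e\})+\rho_1(\{e'\})=\rho_1(\{e,e',\star\})=\rho_1(\{e'\})+m.$$
So $\rho_1$ equals $m$ on every singleton, and $\rho_2$ equals $6-m$. Hence $0<m<6$.

For $\star\notin S$, let $h_i(S)=\rho_i(S+\star)-\rho_i(S)$. These functions are nonnegative and nonincreasing, and their sum is $h(S)=|\Phi(S)|$. This gives the first two of the following properties.
\begin{enumerate}
\item[(a)] If $h(S)=0$, then $h_1(S)=0$.
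\item[(b)] If $S\subseteq S'$ and $h(S)=h(S')$, then $h_1(S)=h_1(S')$.
\item[(c)] Let $S,S',S''$ be subsets of three different spikes. If
$$h(S\cup S')+h(S\cup S'')=h(S)+h(S\cup S'\cup S''),$$
then $h_1$ satisfies the same equation.
\end{enumerate}
For (c), note that $X\mapsto\rho(X+\star)=6\Gamma(X)+6$ always satisfies this equation. If $h$ does, then so does $\rho$. By tightness, both $X\mapsto\rho_1(X+\star)$ and $\rho_1$ satisfy it, and hence so does $h_1$.

If $S$ and $S'$ are transversals of different spikes with the same label, then $h_1(S)=h_1(S\cup S')=h_1(S')$ by (b). It follows that $h_1$ takes a single value $d(F)$ on all transversals with a given nonempty label $F$, and $0\le d(F)\le|F|$.

Let a face $F$ be the disjoint union of nonempty faces $F'$ and $F''$. Apply (c) to transversals labelled $F,F',F''$, and simplify with (a) and (b). We get $d(F)=d(F')+d(F'')$. Thus $d(F)=|F\cap P|$, where $P=\{u:d(\{u\})=1\}$.

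Next let $F'$ and $F''$ be disjoint triples. Applying (c) with $S=\emptyset$ gives $d(F')+d(F'')=m$. Every triple is one of three pairwise disjoint triples, so $d$ equals $m/2$ on every triple. Thus $m\in\{2,4\}$, and $P$ or its complement is a solution.
\end{proof}

\subsection{A linear representation}
Say that a Boolean circuit \emph{describes} $\T$ if the vertices are positive integers written in binary, each output of the circuit is a face, and each nonempty face is an output. Let $V\cong\Q^6$ be the space of polynomials in $z$ of degree at most $5$. For a face $F$, let $V_F\subseteq V$ consist of the multiples of $\prod_{u\in F}(z+u)$, and put $V_\top=0$. Then $\dim V_F=6-|F|$. Two faces have at most six vertices in total, so a dimension count gives
\begin{equation}\label{eqn:sum}
V_F+V_{F'}=V_{F\wedge F'}.
\end{equation}

\begin{lemma}\label{lem:pencil}
From a circuit that describes $\T$, one can compute in polynomial time integer $6\times6$ matrices $A_0,\dots,A_n$ with the following properties. The matrices $A_1,\dots,A_n$ are invertible, and there is a labelling $F$ such that $A(x)=A_0+\sum_ix_iA_i$ has image $V_{F(x)}$ for all $x\in\{0,1\}^n$.
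\end{lemma}
\begin{proof}
For a face $F$, form the $6\times 6$ matrix whose columns are the polynomials $z^k\prod_{u\in F}(z+u)$ for $0\le k\le5-|F|$, followed by zero columns. It has image $V_F$ and nonnegative integer entries. Convert the given circuit into a circuit of NAND gates, of polynomial size, that computes the binary digits of these entries. We may assume that each input feeds a gate.

Let $x\in\{0,1\}^n$ have one coordinate for each input, one for the value of each gate, and one slack coordinate for each gate. Let gate $k$ have arguments $a_k,b_k$, value $c_k$ and slack $s_k$. The equation $a_k+b_k+2c_k-s_k-2=0$ has a solution $s_k\in\{0,1\}$ exactly when $c_k$ is the NAND of $a_k$ and $b_k$. Its left side lies between $-3$ and $2$. So the affine form
$$\ell(x)=\sum_k4^k(a_k+b_k+2c_k-s_k-2)$$
vanishes exactly when $x$ records a correct computation with the right slacks. Each coordinate has a nonzero coefficient in $\ell$, negative for the slacks and positive for the others.

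Let $F(x)$ be the computed face if $\ell(x)=0$, and $\emptyset$ otherwise. Since $\ell$ cannot vanish at two adjacent points, $F$ is a labelling. Let $B(x)=\sum_ix_iB_i$ be the matrix whose binary digits are read from the output coordinates of $x$. Choose an integer $\lambda>\sum_i\|B_i\|$, in the maximum row sum norm, and put
$$A(x)=B(x)+\lambda\,\ell(x)I.$$
The scalar part dominates in $A_1,\dots,A_n$, and in $A(x)$ when $\ell(x)\ne0$. So these matrices are invertible. When $\ell(x)=0$, the image of $A(x)=B(x)$ is $V_{F(x)}$.
\end{proof}

Take the direct sum of $V$ with $3n$ further copies of $V$, indexed by the legs. Write $y^{(j,i)}$ for the vector $y$ in copy $(j,i)$. Let $W$ be the quotient by the relations
$$y^{(j,1)}+\dots+y^{(j,n)}=A_0y\qquad(y\in V,\ j\in[3]).$$
Define subspaces of $W$ by
$$X_\star=V,\qquad X_{(j,i,a)}=\{y^{(j,i)}+aA_iy:y\in V\}.$$
Eliminating the copies $(j,n)$ gives coordinates on $W$ in which each $X_g$ has an explicit integer basis. Order $G$ with the tip first, then spike by spike and leg by leg.

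\begin{lemma}\label{lem:linear}
We have $\dim\sum_{g\in S}X_g=\rho(S)$ for all $S\subseteq G$. Moreover,
\begin{equation}\label{eqn:width}
\dim\Big(\sum_{h\le g}X_h\ \cap\ \sum_{h\ge g}X_h\Big)\le18\quad\text{for all }g\in G.
\end{equation}
\end{lemma}
\begin{proof}
The space $W/V$ is a direct sum over the three spikes. Each summand is $V^n$ modulo its diagonal. So the span of $S$ has an image of dimension $6\Gamma(S)$ in $W/V$, and its intersection with $V$ is the sum of the contributions of $\star$ and of $S_1,S_2,S_3$.

If $S_j$ contains leg $i$, it contributes $A_iV=V$. Otherwise, a combination $\sum_i(y_i^{(j,i)}+x_iA_iy_i)$ lies in $V$ exactly when $y_1=\dots=y_n$, where $y_i=0$ on the legs that $S_j$ misses. So the transversal $x$ contributes the image of $A(x)$, and a proper subset of a transversal contributes $0$. In each case the contribution is $V_{\varphi(S_j)}$. By \eqref{eqn:sum}, the span of $S$ meets $V$ in $V_{\Phi(S)}$. This proves the first claim.

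The bound \eqref{eqn:width} is clear for $g=\star$. Let $g$ lie in leg $i$ of spike $j$. Modulo $V$, a vector in the intersection lies in the $j$-th summand and has the form $(y,\dots,y,y',0,\dots,0)$, with $y'$ in position $i$. These vectors form a space of dimension at most $12$.
\end{proof}

Seven generic points in each $X_g$ represent $M_\rho$. A random choice would not be enough for our purpose, since it is not known whether $\NEXP\neq\mathsf{BPP}$. Condition \eqref{eqn:width} allows a deterministic choice. The proof is in Appendix~\ref{app:generic}.

\begin{lemma}\label{lem:generic}
Given integer bases of six-dimensional spaces $X_g$ that span $\Q^R$ and satisfy \eqref{eqn:width}, one can compute in polynomial time an integer matrix that represents $M_\rho$, where $\rho(S)=\dim\sum_{g\in S}X_g$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:nexp}}
The problem is in $\NEXP$: guess the rank functions of $M_1$ and $M_2$, and check them on all subsets.

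For hardness, we start from Succinct 3SAT. Here the input is a circuit that maps $k$ to the $k$-th clause of a 3CNF formula, and satisfiability is $\NEXP$-complete \cite{PY}, \cite[\S20.1]{Pap}. We apply a standard local reduction to one-in-three satisfiability. Begin with the triples
\begin{equation}\label{eqn:zero}
\{p,o,o'\},\quad\{p,o,o''\},\quad\{p,o',o''\}.
\end{equation}
Their only solution is $\{p\}$. So a further triple $\{u,v,o\}$ says that exactly one of $u$ and $v$ is chosen. For each variable $u$ add the triple $\{u,\bar u,o\}$. For each clause with literals $u,v,w$ add
$$\{\bar u,a,b\},\quad\{v,b,c\},\quad\{\bar w,c,d\},$$
where $a,b,c,d$ are new vertices. A truth assignment extends to a solution of these three triples if and only if it satisfies the clause. Finally, add two isolated triples.

The resulting system has a solution if and only if the formula is satisfiable, and a circuit that describes it can be built in polynomial time. Lemmas \ref{lem:pencil}, \ref{lem:linear} and \ref{lem:generic} turn this circuit into an integer matrix for $M_\rho$. By Proposition \ref{prop:reduction}, reducibility is $\NEXP$-hard.

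By the nondeterministic time hierarchy theorem, $\NP\ne\NEXP$, so reducibility is not in $\NP$. If irreducibility were in $\NP$, then $\mathsf{coNEXP}\subseteq\NP\subseteq\mathsf{EXP}$. As $\mathsf{EXP}$ is closed under complement, this would give $\NEXP=\mathsf{coNEXP}\subseteq\NP$, the same contradiction. \qed

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}
We follow the method of Furst, Saxe and Sipser \cite{FSS}, which turns quantifiers into layers of a circuit. By H\aa stad's theorem \cite{Has}, a circuit of fixed depth $d$ with AND, OR and NOT gates of unbounded fan-in needs size $2^{\Omega(L^{1/(d-1)})}$ to compute the parity of $L$ bits.

Let $L=2^l$ with $l\ge2$, and let $z\in\{0,1\}^L$. Define a triple system $\T_z$ as follows. Take the triples \eqref{eqn:zero} and two isolated triples. For each $i$ modulo $L$, add $\{c_i,\bar c_i,o\}$, together with
$$\{c_{i-1},c_i,o\}\ \text{ if }z_i=1,\qquad\{c_{i-1},\bar c_i,o\}\ \text{ if }z_i=0.$$
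A solution must treat $c_{i-1}$ and $c_i$ differently exactly when $z_i=1$. So $\T_z$ has a solution if and only if $\sum_iz_i$ is even.

There are $2L+5$ triples, each with seven nonempty subsets, and $7(2L+5)\le32L$. Put $n=l+6$. Assign the positions in this list of subsets to distinct points of even weight in $\{0,1\}^n$, independently of $z$. Label all other points $\emptyset$. This is a labelling in which each label depends on at most one bit of $z$. Let $\rho_z$ be the polymatroid \eqref{eqn:rho}. Each value $\rho_z(S)$ depends on at most three bits. The matroid $M_{\rho_z}$ has $N=7(6n+1)$ elements, and by Proposition \ref{prop:reduction} it is irreducible if and only if $\sum_iz_i$ is odd.

Suppose that a rank criterion defines irreducibility. By \eqref{eqn:natural}, a statement $r(Y)\ge c$ about $M_{\rho_z}$ is a conjunction of $2^{|G|}$ conditions, each on at most three bits of $z$. A decision tree is a disjunction, over at most $(N+1)^{p(N)}$ accepting paths, of conjunctions of such statements and their negations. Each quantifier adds one layer of gates with fan-in $2^{p(N)}$. So parity has circuits of depth $k+O(1)$ and size $2^{\poly(N)}=2^{\poly(\log L)}$. This contradicts H\aa stad's theorem. \qed

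\section{Proof of Theorem \ref{thm:ternary}}\label{sec:ternary}
Let $M$ be a loopless ternary matroid, and identify its elements with the columns of a representation over $\F_3$. If $M=(M/A)\vee(M/B)$ with $A,B$ nonempty, then both factors have smaller rank, so $M$ is reducible. In this section we prove the converse. The algorithm is given in Appendix \ref{app:algorithm}.

\subsection{Unions of two contractions}\label{subsec:laplace}
Suppose that in a representation of $M$ over some field, the column space is the direct sum of the span $V_A$ of $A$ and the span $V_B$ of $B$. The two projections represent $M/B$ and $M/A$. Take the Laplace expansion, along this direct sum, of the determinant of a set $X$ of $r(E)$ columns. Its nonzero terms correspond to the partitions of $X$ into a basis of $M/B$ and a basis of $M/A$. So $M=(M/A)\vee(M/B)$ if and only if nonzero terms never cancel.

In a nonzero term, the elements of $A\cup B$ have prescribed sides. If at most one element lies outside $A\cup B$, there is at most one such term. This proves the theorem when $M$ is disconnected, and when $M$ is connected but some $M\backslash e$ is not.

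If two elements $s,t$ lie outside $A\cup B$, there are at most two nonzero terms. There are two only if $s,t\in X$ and the sets $X\cap A$ and $X\cap B$ span hyperplanes of $V_A$ and $V_B$. Let $f$ and $f'$ be the linear forms that define these hyperplanes, extended by zero on the other summand. Up to a common factor, the two terms are
\begin{equation}\label{eqn:terms}
f(s)f'(t)\quad\text{and}\quad-f(t)f'(s).
\end{equation}

From now on, assume that $M$ is reducible, and that $M$ and all $M\backslash e$ are connected. Choose a decomposition $M=M_1\vee M_2$, with both factors of positive rank, for which the set $S$ of common nonloops is smallest. Since $M$ is connected, $S\ne\emptyset$. By Lemma \ref{lem:cyclic}, $r(E)=r_1(E)+r_2(E)$. So the bases of $M$ are the sets that have a \emph{splitting} $X=X_1\sqcup X_2$ into bases of $M_1$ and $M_2$.

\subsection{A four-point line}
Fix $s\in S$. Add new elements $s_1,s_2$, where $s_i$ is parallel to $s$ in $M_i$ and is a loop in the other factor. The union of the two extensions is a matroid $M^+$ which extends $M$ and has the same rank. We do not assume that $M^+$ is ternary. For $Y\subseteq E-s$, the set $Y+s_i$ is a basis of $M^+$ exactly when $Y+s$ has a splitting with $s\in X_i$. Hence a hyperplane of $M\backslash s$ spans $s$ if and only if it spans both $s_1$ and $s_2$.

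Say that a hyperplane of $M\backslash s$ has \emph{type} $0$ if it spans both, type $i\in\{1,2\}$ if it spans only $s_i$, and type $3$ if it spans neither. Types $1$ and $2$ both occur. Indeed, if type $1$ did not, then every basis of $M$ would have a splitting with $s\notin X_2$. We could then make $s$ a loop of $M_2$, contrary to the choice of $S$. We shall often use the following fact: if two distinct hyperplanes through a coline $L$ both span an element of $M^+$, then so does $L$.

\begin{lemma}\label{lem:line}
Some coline of $M\backslash s$ lies in hyperplanes of types $1$, $2$ and $3$.
\end{lemma}
\begin{proof}
All hyperplanes, colines and bases in this proof are those of $M\backslash s$. For a basis $D$ and $b\in D$, let $f_b$ be a linear form whose kernel is spanned by $D-b$. A form has the type of the hyperplane it defines. Whenever $f_b(s)\neq0$, scale it so that $f_b(s)=1$.

\emph{Step 1.} Choose $H_1,H_2$ of types $1,2$ so that $J=H_1\cap H_2$ has maximum rank. We claim that $J$ is a coline. Extend a basis of $J$ to a basis $C$ of $H_1$, pick $e\in H_2\setminus H_1$, and let $D=C+e$. Suppose for contradiction that $C'=C\setminus J$ has at least two elements.

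For $a\in C'$, put $H_a=\cl(D-a)$. It meets both $H_1$ and $H_2$ in rank greater than $r(J)$, so it has neither type $1$ nor type $2$. Suppose it has type $0$. Then $C-a$ spans $s_1$ but not $s$. For $z\in H_2\setminus H_a$, the hyperplane $\cl(C-a+z)$ then has type $1$ and contains $J+z$, contrary to maximality. So every $H_a$ has type $3$.

For $z\in H_2\setminus J$ we have $f_e(z)\ne0$. Let $T_z=\{a\in C':f_a(z)\ne0\}$. If $f_a(z)=f_e(z)$, then $f_a-f_e$ defines the hyperplane $\cl(C-a+z)$, which thus has type $0$. Then $C-a$ spans $s_1$, although $H_a$ has type $3$. As the field is $\F_3$, we conclude that $f_a(z)=-f_e(z)$ for all $a\in T_z$. So for distinct $a,a'\in T_z$, the form $f_a-f_{a'}$ defines a hyperplane of type $0$, and $D-a-a'+s_1+s_2$ does not span. Consider $N=M^+|(D+s_1+s_2)$, which has corank two. No element of $C'$ is a coloop of $N$. We have shown that each $T_z$ lies in one series class of $N$.

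The form that defines $H_2$ is a combination of the $f_a$ with $a\in C'$. Its partial sum over any one series class also vanishes on $H_2$, by the previous paragraph. As $H_2$ is a hyperplane, the support $K\subseteq C'$ of this combination lies in a single series class. Hence $N\backslash K$ has corank one and contains a circuit. The independent set $D\setminus K$ lies in some $H_a$, so it spans neither $s_1$ nor $s_2$. The circuit therefore contains both. Now $H_2$ contains $D\setminus K$ and spans $s_2$, so it spans $s_1$. This contradiction proves the claim.

\emph{Step 2.} By Step 1, some basis $D$ has forms $f_b$ of types $1$ and $2$. Join $f_b$ to $z\in(E-s)\setminus D$ when $f_b(z)\ne0$. This graph is connected, because $M\backslash s$ is. Over all such bases, choose a shortest path
$$f_1,\ z_1,\ f_2,\ \dots,\ z_{k-1},\ f_k$$
from a form of type $1$ to a form of type $2$. It has no chords. Let $g_i$ be the combination of $f_i$ and $f_{i+1}$ that vanishes on $z_i$. Pivot $z_i$ into the basis in place of the element that belongs to $f_i$. In the graph of the new basis, the segment $f_i,z_i,f_{i+1}$ of the path can be replaced by $g_i$. Taking $i=2$ shows that $k\le3$.

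If $k=2$, then $f_1,f_2,g_1$ define three hyperplanes through a coline. This coline spans neither $s_1$ nor $s_2$, so $g_1$ has type $3$, and we are done.

Let $k=3$. By minimality, $f_2$ has neither type $1$ nor type $2$. If it had type $0$, then $g_1$ would have type $1$ and give a shorter path. So $f_2$ has type $3$. Consequently neither $g_1$ nor $g_2$ has type $0$, and we may take $g_1=f_1+f_2$ and $g_2=f_2+f_3$. Now $f_1+f_2+f_3$ vanishes on $z_1$, $z_2$ and $s$, so it defines a hyperplane of type $0$. This hyperplane and those of $f_1$ and $g_2$ share a coline, spanned by $z_2$ and all but three elements of $D$. Therefore $g_2$ has type $1$. The forms $g_2,f_3,f_2$ give the required hyperplanes.
\end{proof}

Let $I$ be a basis of this coline, and let $I+a_i$ span the hyperplane of type $i$. None of the three spans $s$. So the restriction of $M/I$ to $\{a_1,a_2,a_3,s\}$ is a $U_{2,4}$-minor of $M$, which we call $N_0$.

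\subsection{Deforming the union}
Consider any $U_{2,4}$-minor of $M$ on $\{a_1,\dots,a_4\}$, obtained by contracting an independent set $I$ of size $r(E)-2$. In a representation of $M$, for $\{i,j,k\}=[3]$, let $p_i$ be the product of the determinants of $I+a_i+a_4$ and $I+a_j+a_k$. With suitable signs, the \emph{cross ratios} $x=\pm p_1/p_3$ and $y=\pm p_2/p_3$ satisfy $x+y=1$. For a valuated matroid, cross ratios are defined in the same way, with sums and differences of its values.

Baker and Lorscheid attach to $M$ its \emph{foundation} $F_M$, which contains a universal pair of cross ratios for each $U_{2,4}$-minor. It is a \emph{pasture}, that is, a group of units with a zero adjoined and a set of three-term additive relations. Fields are pastures. We use the following results.

\begin{theorem}[\cite{BL1,BL2}]\label{thm:BL}
\leavevmode
\begin{enumerate}
\item[(i)] The group $F_M^\times$ is generated by $-1$ and the cross ratios.
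\item[(ii)] Morphisms from $F_M$ to a field correspond bijectively to representations of $M$ over that field, up to row operations and column scaling. A valuated matroid $\nu$ with support $M$ gives a homomorphism $\hat\nu:F_M^\times\to\R$. In both cases the universal cross ratios map to the actual ones.
\item[(iii)] If $M$ has no minor $U_{2,5}$ or $U_{3,5}$, in particular if $M$ is ternary, then $F_M$ is a tensor product, that is, a coproduct, of copies of five pastures $\U,\mathbb{D},\mathbb{H},\F_3,\F_2$.
\end{enumerate}
\end{theorem}

The pasture $\U$ is generated by $-1$ and two units $x,y$, subject only to $x+y=1$. The other four have unit groups of rank at most one. The additive relations of a tensor product are the multiples of those of its factors. So each pair of cross ratios comes from a single factor. If that factor is $\U$, then the pair generates its unit group together with $-1$.

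\begin{proposition}\label{prop:deform}
There are an element $t\ne s$ and a representation of $M$ over the rational function field $\F_3(\alpha)$ with the following properties. It has a cross ratio outside $\F_3$, and its restrictions to $E-s$ and to $E-t$ are each equivalent to those of the given representation.
\end{proposition}
\begin{proof}
For $w\in\R^S$ and a basis $X$ of $M$, let
$$\nu_w(X)=\max\Big\{\sum_{e\in X_1\cap S}w_e:\ X=X_1\sqcup X_2\text{ is a splitting}\Big\}.$$
This is a union of two valuated matroids, hence a valuated matroid \cite[\S5.2]{Murota}. Its support is $M$. Write $\chi_Y$ for the indicator vector of $Y\subseteq S$. On the bases $I+a_i+s$ of $N_0$, for $i=1,2,3$, the values of $\nu_{\chi_s}$ are $0,1,1$, and those of $\nu_{-\chi_s}$ are $0,-1,0$. Both vanish on the bases that avoid $s$. So the cross ratios of $N_0$ take the values $(-1,0)$ and $(0,-1)$. These vectors are linearly independent. The factor of $F_M$ that contains these cross ratios is therefore a copy of $\U$, which we call $\U_0$.

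Let $\psi(w)$ be the restriction of $\hat\nu_w$ to $\U_0$. We claim that if $\psi(w)\ne\psi(w+\chi_e)$ for some $w$, then no pair of cross ratios of $M\backslash e$ comes from $\U_0$. Indeed, such a pair would determine $\psi$, while $\nu_w$ and $\nu_{w+\chi_e}$ agree on the bases that avoid $e$.

The claim applies to $e=s$, since $\psi(-\chi_s)\ne\psi(0)$. Let $E_1$ be the set of loops of $M_2$. Every splitting has $|X_1\cap S|=r_1(E)-|X\cap E_1|$. So adding $\chi_S$ to $w$ changes $\nu_w$ by an affine function, which does not affect cross ratios. Thus
$$\psi(\chi_{S-s})=\psi(-\chi_s)\ne\psi(0).$$
Moving from $0$ to $\chi_{S-s}$ one coordinate at a time, we find that the claim also applies to some $t\in S-s$.

Take the morphism $F_M\to\F_3$ of the given representation. Keep it on the other factors, and replace it on $\U_0$ by $x\mapsto\alpha$, $y\mapsto1-\alpha$. This gives a representation over $\F_3(\alpha)$ in which $N_0$ has a cross ratio outside $\F_3$. The cross ratios of $M\backslash s$ and $M\backslash t$ are unchanged. Parts (i) and (ii) of Theorem~\ref{thm:BL}, applied to these two matroids, complete the proof.
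\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Normalize the new representation so that it equals the given one on $E-t$, and let $t'$ be its remaining column. The equivalence on $E-s$ gives an invertible linear map $g$ over $\F_3(\alpha)$ such that each element of $E-s-t$ is an eigenvector, and $t'$ is proportional to $g(t)$. Scale $g$ so that $1$ is an eigenvalue, and scale $t'$ so that $t'=g(t)$. Since $M\backslash s$ is connected, $E-s-t$ is spanning. So the column space is the direct sum of the eigenspaces of $g$, and these are defined over $\F_3$.

Let $A$ consist of the elements of $E-s-t$ with eigenvalue $\pm1$, and let $B$ consist of the others. Then $A$ is nonempty. So is $B$, as otherwise $t'$ and all cross ratios would be defined over $\F_3$. By Section \ref{subsec:laplace}, it remains to show that two nonzero terms $f(s)f'(t')$ and $-f(t')f'(s)$ cannot cancel. We may take $f$ and $f'$ over $\F_3$. Then the second term lies in $\F_3$. The kernel of $f'$ is spanned by eigenvectors, so $f'$ vanishes on all eigenspaces but one, whose eigenvalue $\mu$ is not in $\F_3$. The first term is $\mu f(s)f'(t)=\pm\mu$. So the terms do not cancel, and $M=(M/A)\vee(M/B)$.
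\end{proof}

\section{Summary and Open Questions}\label{sec:summary}
The definition of reducibility quantifies over pairs of matroids, which are objects of exponential size. We showed that this cannot be avoided. No fixed number of quantifiers over objects of polynomial size can replace it, and for rational matrices the problem is complete for $\NEXP$. The same holds for the reducibility of matroid ranks among gross substitutes valuations. For ternary matroids, as for binary ones, the two factors can be found among the contractions of the matroid itself.

Two questions remain. The first is Problem \ref{prob:welsh} over a fixed finite field with at least four elements. Our hard instances need large fields, while Theorem~\ref{thm:BL}(iii) does not apply once five-point lines are allowed. Is irreducibility decidable in polynomial time over every finite field?

The second concerns economics. Our hard valuations have many exact ties between the values of bundles, and Proposition \ref{prop:reduction} depends on them. Can irreducibility be characterized for valuations that are generic in a maximal cone of gross substitutes?

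\appendix

\section{Proof of Lemma \ref{lem:generic}}\label{app:generic}
Let $b_{g,0},\dots,b_{g,5}$ be the given basis of $X_g$. For $e\in E_{\{g\}}$, take an indeterminate $\tau_e$ and the column $\sum_{l=0}^5\tau_e^{\,l}b_{g,l}$. Let $D_Y$ be the determinant of a set $Y$ of $R$ columns. By multilinearity, $D_Y\ne0$ if and only if one can choose one basis vector for each $e\in Y$ so that the chosen vectors are independent. By Rado's theorem, this holds exactly when $|Y\cap E_S|\le\rho(S)$ for all $S$. So these columns represent $M_\rho$. We must find integers at which none of the nonzero $D_Y$ vanishes.

Order $E$ compatibly with $G$, and cut the order at any place. By \eqref{eqn:width}, the columns before and after the cut lie in two rational subspaces that together span $\Q^R$ and meet in dimension at most $18$. Take the Laplace expansion in a basis adapted to these subspaces. It writes $D_Y$ as a sum of at most $w=2^{18}$ products, each of a polynomial in the earlier variables and a polynomial in the later ones.

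Gurjar, Korwar and Saxena \cite[\S3.1]{GKS} proved the following. If $f(x,y)=\sum_{i=1}^wg_i(x)h_i(y)$ is a nonzero polynomial in characteristic zero, then
$$f(\tau^w,\tau^w+\tau^{w-1})\ne0.$$
We iterate this as they do. Pad the number of variables to a power of two, $2^k<2|E|$. Group them in consecutive pairs, and make this substitution in one pair after another, with a new variable for each pair. Each substitution keeps $D_Y$ nonzero, as one sees by fixing suitable values for the other variables. The bound $w$ persists at the remaining cuts. After $k$ rounds, each $\tau_e$ has become a polynomial in one variable $\tau$, which does not depend on $Y$. It has degree $w^k\le(2|E|)^{18}$ and nonnegative integer coefficients whose sum is at most $2^{w^k}$.

The entries of the matrix are now integer polynomials in $\tau$, of polynomial degree and bit size. Let $\beta$ bound the sum of the absolute values of the coefficients of any entry. Each $D_Y$ has coefficients of absolute value at most $R!\,\beta^R$. By Cauchy's bound, $\tau=R!\,\beta^R+2$ is not a root of any nonzero $D_Y$. Substituting this value gives the required matrix, and its entries have polynomially many digits. \qed

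\section{The algorithm in Theorem \ref{thm:ternary}}\label{app:algorithm}
Loops do not affect reducibility, so delete them. If $M$ or some $M\backslash e$ is disconnected, then $M$ is reducible. Otherwise, the sets $A$ and $B$ of the theorem must partition the components of $M\backslash\{s,t\}$ for some pair $s,t$. We try all pairs for which this matroid is disconnected.

The column space is the direct sum of the spans of the components $P$. Let $s_P,t_P$ be the projections of $s,t$. They are nonzero, since $M\backslash t$ and $M\backslash s$ are connected. Let $R_P\subseteq\{\pm1\}$ be the set of ratios $f(t_P)/f(s_P)$, where $f$ defines a hyperplane of $M|P$ and vanishes on neither vector. By \eqref{eqn:terms}, we have $M=(M/A)\vee(M/B)$ if and only if $R_P\cap R_{P'}=\emptyset$ for all components $P\subseteq A$ and $P'\subseteq B$. Such a partition exists exactly when the intersection graph of the sets $R_P$ is disconnected. So it suffices to decide whether a given $\varepsilon$ lies in $R_P$.

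This is immediate if $s_P$ and $t_P$ are parallel. Otherwise, add to $P$ the triangle $T=\{s_P,\,t_P,\,t_P+\varepsilon s_P\}$. Then $\varepsilon\in R_P$ if and only if the span of some subset of $P$ meets the line of $T$ in exactly its fourth point. Equivalently, the matroid on $P\cup T$ has a $U_{2,4}$-minor that contains $T$.

Simplify this connected matroid, keeping $T$. If it has a $2$-separation, then it has one with $T$ on one side. Replace the other side by the basepoint of the $2$-sum, and repeat. These steps take polynomial time and do not affect the existence of the minor. We end with a $3$-connected ternary matroid $N$ that contains $T$.

By a theorem of Oxley \cite{Oxley87}, any three elements of a $3$-connected nonbinary matroid lie in a $U_{2,4}$-minor, or form the rim or the spokes of a minor isomorphic to the rank-three whirl. The rim and the spokes are independent, while $T$ is a circuit. So the minor exists if and only if $N$ is not binary. Finally, a ternary matroid is binary if and only if it is regular. By unique representability over $\F_3$, this holds exactly when its standard representation, with entries read as $0,\pm1\in\Z$, is totally unimodular. That can be tested in polynomial time \cite[Chapter 20]{Sch}. \qed

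\end{document}
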